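\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathscr F}
\newcommand{\ii}{\mathrm i}

\title[Stability with signs and phases]{Sharp stability near sums of
fractional ground states with arbitrary signs and phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen, Fan and Liao found the sharp stability rate for
$(-\Delta)^su+u-|u|^\alpha u=0$ near sums of distant positive ground
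states. We allow the ground states to carry signs or complex phases.
The same estimates hold whenever no subfamily of the phases can be
placed in equilibrium for the Riesz interaction $|x|^{-n-2s}$. For signs
this condition is also necessary, and the rate remains optimal. On the
line the condition is automatic for signs, so the estimates hold for
all signs, all $0<s<1$, all subcritical $\alpha$, and any number of
profiles. In every dimension $n\ge2$ the corresponding statement is
false: for a dense set of orders $s$, and every subcritical $\alpha$,
the distance estimate fails near suitable signed sums. The proof uses
local conservation laws, the positivity of a Pfaffian, and a min--max
construction of planar equilibria.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge1$ and $0<s<1$, and assume throughout that
\begin{equation}\label{eq:sub}
 \alpha>0,\qquad (n-2s)\alpha<4s.
\end{equation}
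This paper concerns complex-valued approximate solutions of
\begin{equation}\label{eq:problem}
 (-\Delta)^su+u-|u|^\alpha u=0\quad\text{in }\R^n.
\end{equation}
Let $Q$ be the positive radial ground state. It is unique and
nondegenerate \cite{FL13,FLS16}, and it decays like $|x|^{-p}$, where
\[
 p:=n+2s.
\]
We put
\begin{gather*}
 L:=(-\Delta)^s+1,\qquad N(u):=|u|^\alpha u,\\
 \E(u):=Lu-N(u),\qquad \Gamma(u):=\|\E(u)\|_{H^{-s}},
\end{gather*}
and norm $H^s$ so that $L:H^s\to H^{-s}$ is an isometry.

Fix $m\ge2$, and let $\T$ be the unit circle in $\mathbb C$. For centers
$y\in(\R^n)^m$ and phases $z\in\T^m$, define
\begin{gather*}
 \sigma_{y,z}:=\sum_{i=1}^mz_iQ(\cdot-y_i),\qquad
 R(y):=\min_{i\ne k}|y_i-y_k|,\\
 d_m(u):=\inf_{y,z}\|u-\sigma_{y,z}\|_{H^s}.
\end{gather*}
We call $z$ a \emph{sign vector} if $z\in\{-1,1\}^m$. With
$\alpha_*:=n/(2p)$, let $\Phi(0):=0$ and
\[
 \Phi(t):=\begin{cases}
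 t^{\frac p{p+1}},&\alpha>\alpha_*,\\
 t^{\frac p{p+1}}(1+|\log t|)^{1/2},&\alpha=\alpha_*,\\
 t^{\frac{(1+\alpha)p-n/2}{p+1}},&\alpha<\alpha_*.
 \end{cases}
\]
Chen, Fan and Liao \cite[Theorems 1.1 and 1.2]{CFL26} proved that a real
function $u$ close to a well separated sum with $z=(1,\dots,1)$ lies
within $C\Phi(\Gamma(u))$ of such a sum, that $R^{-p-1}\le C\Gamma(u)$,
and that $\Phi$ is optimal. They explicitly exclude other signs and
phases.

The new difficulty is that attraction and repulsion may cancel. For
distinct points $y_i$, set
\begin{gather*}
 F_i(y,z):=\sum_{k\ne i}\re(z_i\bar z_k)\frac{y_k-y_i}{|y_k-y_i|^{p+2}},\\
 T_i(y,z):=\sum_{k\ne i}\frac{\im(z_i\bar z_k)}{|y_k-y_i|^p},\qquad
 V_i(y,z):=\sum_{k\ne i}\frac{\re(z_i\bar z_k)}{|y_k-y_i|^p}.
\end{gather*}
A configuration of two or more points is \emph{balanced} if $F_i=0$ and
$T_i=0$ for all $i$. Equivalently, it is a critical point of the energy
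$W:=\frac12\sum_iV_i$. By homogeneity, $W=0$ at such a point. We call
$z\in\T^m$ \emph{admissible} if no subfamily $(z_i)_{i\in I}$ with
$|I|\ge2$ is the phase vector of a balanced configuration in $\R^n$.
This notion depends on $n$ and $s$, but not on $\alpha$.

\begin{theorem}[Quantitative stability]\label{thm:stab}
Let $\mathcal Z\subset\T^m$ be a compact set of admissible vectors. There
are $\varepsilon_0,R_0,C>0$, depending only on $n,s,\alpha,m,\mathcal Z$,
such that the following holds. Suppose that $u\in H^s(\R^n;\mathbb C)$ and
\[
 \|u-\sigma_{\tilde y,\tilde z}\|_{H^s}\le\varepsilon_0,\qquad
 \tilde z\in\mathcal Z,\qquad R(\tilde y)\ge R_0.
\]
Then there is $(y,z)$, with $\max_i|y_i-\tilde y_i|\le1$, for which
\begin{equation}\label{eq:stab}
 \|u-\sigma_{y,z}\|_{H^s}\le C\Phi(\Gamma(u)),\qquad
 R(y)^{-p-1}\le C\Gamma(u).
\end{equation}
If $u$ is real and $\tilde z$ is a sign vector, one can take $z=\tilde z$.
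\end{theorem}

For signs, neither the rate nor the hypothesis can be improved.

\begin{theorem}[Optimality and necessity]\label{thm:sharp}
Let $z$ be a sign vector. In each case below there are, for large $R$,
real functions $u_R$ and centers $y^R$ with $R(y^R)=R$ and
$\|u_R-\sigma_{y^R,z}\|_{H^s}\to0$, having the stated property.
\begin{enumerate}
\item[(i)] For every $z$: $\Gamma(u_R)\simeq R^{-p-1}$ and
$d_m(u_R)\simeq\Phi(\Gamma(u_R))$.
\item[(ii)] If $z$ is not admissible: $\Gamma(u_R)=o(R^{-p-1})$.
\item[(iii)] If a subfamily of $z$ has a balanced configuration with some
$V_i\ne0$: $\Gamma(u_R)=o(R^{-p-1})$ and $\Phi(\Gamma(u_R))=o(d_m(u_R))$.
\end{enumerate}
In particular, the conclusion of Theorem~\ref{thm:stab} holds for
$\mathcal Z=\{z\}$ if and only if $z$ is admissible.
\end{theorem}

The next two theorems show that the dimension decides whether all signs
are admissible.

\begin{theorem}[Admissible phases]\label{thm:adm}
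A vector $z\in\T^m$ is admissible in each of the following cases:
\begin{enumerate}
\item[(a)] $n=1$ and $z$ is a sign vector;
\item[(b)] $n=1$ and $s\ge7/8$;
\item[(c)] $m\le3$, or $m=4$ and $z$ is a sign vector;
\item[(d)] all the $z_i$ lie in one open half circle.
\end{enumerate}
\end{theorem}

\begin{theorem}[Failure in higher dimensions]\label{thm:fail}
Let $n\ge2$. For a dense set of $s\in(0,1)$ there is a balanced
configuration in $\R^n$ with $z_i=\pm1$ for all $i$ and $V_i\ne0$ for
some $i$. For such $s$, all large $m$, and every $\alpha$ satisfying
\eqref{eq:sub}, each of the two estimates in \eqref{eq:stab} fails for
some sign vector.
\end{theorem}

Thus \emph{the estimates \eqref{eq:stab} hold for all $s,\alpha,m$ and
all signs if and only if $n=1$.} Case (d) contains the estimates of
\cite[Theorem 1.1]{CFL26}.

Three questions are not settled here. We do not know whether, for
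$n\ge2$, the set of $s$ having a non-admissible vector is countable.
We do not determine the correct modulus for such vectors. On the line,
general complex phases remain open when $s<7/8$ and $m\ge4$.

\subsection{Related results}
Residual estimates of this kind quantify Struwe's decomposition
\cite{Struwe84}. For the critical equation and positive bubbles they are
due to Ciraolo, Figalli and Maggi \cite{CFM18}, Figalli and Glaudo
\cite{FG20}, and Deng, Sun and Wei \cite{DSW25}; see \cite{Aryan23,DK23}
for the fractional case. For \eqref{eq:problem} with $s=1$, Chen, Fan and
Liao \cite{CFL24} treated positive sums. They also treated complex sums
for the cubic equation under a restriction on the phases, and asked
whether the restriction is needed.

The closest work is \cite{CFL26}. We take from it the modulus $\Phi$ and
the plan of comparing $u$ with a corrected sum, which rests on the
reduction method of \cite{DPW14}. The idea of balancing attracting chains
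of ground states against alternating ones comes from constructions for
$s=1$ in \cite{MPW12,AMPW16}. Degenerate signed configurations also play
a distinguished role in the work of Kim and Merle \cite{KM26} on the
critical heat equation.

The Pfaffians used on the line arise in a conjecture of Albouy and
Moeckel \cite{AM00} on collinear central configurations. They were
studied by Ferrario \cite{Fer26}, and their positivity for convex kernels
is the subject of Johnson's recent paper \cite{Joh26}. We claim no novelty
for Lemma~\ref{lem:pf}, and include a short proof for completeness.

\subsection{Outline of the proof}
In \cite{CFL26}, the projections of the residual are computed from
estimates for a positive sum and its positive interaction error. A signed
sum may vanish, so we argue differently. We show that the corrected sum
$U$ is pointwise controlled by $\sum_iQ(\cdot-y_i)$. We then test its
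equation with localized generators of translations and of phase
rotations, as in a local Pohozaev identity. The nonlinearity reduces to a
small boundary term or drops out. What remains is a double integral
against the kernel of $L^{-1}$, whose leading terms are $F_i$ and $T_i$.
One argument covers every $\alpha$.

Section~\ref{sec2} contains the interaction estimates.
Theorems~\ref{thm:stab} and~\ref{thm:sharp} are proved in
Sections~\ref{sec3} and~\ref{sec4}. The last two sections are
finite-dimensional. Section~\ref{sec5} excludes balanced configurations,
and Section~\ref{sec6} builds them from concentric regular polygons.

\subsection{Notation}
All spaces are real vector spaces, with
$\langle u,v\rangle=\re\int u\bar v$ and
$\langle u,v\rangle_{H^s}=\langle Lu,v\rangle$. Given $(y,z)$, we write
\[
 \sigma=\sigma_{y,z},\qquad R=R(y),\qquad Q_i=Q(\cdot-y_i),\qquad
 \Sigma=\sum_iQ_i.
\]
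Constants in $\lesssim$ and $\simeq$ do not depend on $(y,z)$. In
Sections~\ref{sec2} and~\ref{sec3}, $R$ is large and $o(\cdot)$ is uniform
in $(y,z)$ as $R\to\infty$. We fix a smooth $\chi:\R^n\to[0,1]$, equal to
$1$ on $B_{1/8}$ and supported in $B_{1/4}$, and set
$\chi_i(x)=\chi((x-y_i)/R)$.

\section{Interaction estimates}\label{sec2}
By \cite[Proposition 3.1 and Lemma C.2]{FLS16} (see also
\cite[Lemma 2.1]{CFL26}), we have $Q\in H^{1+2s}\cap C^\infty$ and
\begin{equation}\label{eq:Q}
 Q\simeq(1+|x|)^{-p},\qquad |\nabla Q|\lesssim Q,\qquad
 \lim_{|x|\to\infty}|x|^pQ(x)=c_Q>0.
\end{equation}
Let $G_d$ be the kernel of $((-\Delta)^s+1)^{-1}$ in $\R^d$, and let
$G=G_n$. By \cite[Lemma C.1]{FLS16}, $G_d$ is positive and radial with
integral one, $G_d\in L^r$ if $1\le r<\infty$ and $1-1/r<2s/d$, and
$|x|^{d+2s}G_d(x)$ has a positive limit at infinity.

The function $\tau\mapsto1/(1+\tau^s)$ is completely monotone. Hence
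there is a probability measure $\varpi$ on $(0,\infty)$, independent of
$d$, with
\begin{equation}\label{eq:subord}
 G_d(x)=\int_0^\infty(4\pi t)^{-d/2}e^{-|x|^2/(4t)}\,d\varpi(t).
\end{equation}
It follows that $\nabla G(x)=-2\pi xG_{n+2}(|x|)$. Therefore
$|x|\,|\nabla G|\in L^1(\R^n)$ and, for some $c_0,c_1>0$,
\begin{equation}\label{eq:G}
 G(x)=\frac{c_0+o(1)}{|x|^p},\qquad
 \nabla G(x)=-\frac{(c_1+o(1))\,x}{|x|^{p+2}}\qquad(|x|\to\infty).
\end{equation}
Splitting the convolution at $|x-x'|=|x|/2$ gives $G*Q\lesssim Q$.
Finally, \eqref{eq:Q} shows that
\begin{equation}\label{eq:A}
 A(R):=R^{-p}\|Q^\alpha\|_{L^2(B_R)}\simeq\Phi(R^{-p-1}),\qquad
 R^{-p-1}=o(A(R)).
\end{equation}

\begin{lemma}\label{lem:f}
The function $f:=N(\sigma)-\sum_iz_iQ_i^{1+\alpha}=-\E(\sigma)$ satisfies
$\|f\|_{L^2}\lesssim A(R)$ and $\|f\|_{L^1}=o(1)$.
\end{lemma}
\begin{proof}
If $y_i$ is a center nearest to $x$, then
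$Q_k(x)\lesssim\min\{Q_i(x),R^{-p}\}$ for $k\ne i$. By the mean value
theorem, $|f|\lesssim Q_i^\alpha\min\{Q_i,R^{-p}\}$ at $x$. The $L^1$
bound follows by dominated convergence. Also,
\[
 \|f\|_{L^2}^2\lesssim R^{-2p}\int_{B_R}Q^{2\alpha}+R^{n-2(1+\alpha)p}
 \lesssim A(R)^2.\qedhere
\]
\end{proof}

The reverse inequality can be lost through cancellation. It holds as
soon as one of the potentials $V_i$ has its natural size.

\begin{lemma}\label{lem:lower}
Let $v_0>0$. If $R^p|V_i(y,z)|\ge v_0$ for some $i$ and $R$ is large, then
$\Gamma(\sigma)\gtrsim A(R)$, with constants depending also on $v_0$.
\end{lemma}
\begin{proof}
We may take $y_i=0$ and $z_i=1$. Let $b=\sum_{k\ne i}z_kQ_k$ and
$0<\delta<1/2$. On $B_{\delta R}$, \eqref{eq:Q} gives
\[
 \re b=c_QV_i+(O(\delta)+o(1))R^{-p},\qquad
 \sum_{k\ne i}Q_k\lesssim R^{-p}\lesssim(\delta^p+o(1))Q.
\]
For small $\delta$ we can expand $N(Q+b)$ about $Q$, obtaining
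\[
 \re f=(1+\alpha)c_QQ^\alpha
 \bigl[V_i+(O(\delta+\delta^{\alpha p})+o(1))R^{-p}\bigr].
\]
Fix $\delta$ small in terms of $v_0$. Then $\re f$ has one sign on
$B_{\delta R}$, and $|\re f|\gtrsim R^{-p}Q^\alpha$ there. The function
$\varphi=Q^\alpha\chi(\cdot/(\delta R))$ satisfies
$\|\varphi\|_{H^s}\lesssim\|\varphi\|_{H^1}\lesssim\|Q^\alpha\|_{L^2(B_R)}$.
Moreover,
\[
 |\langle f,\varphi\rangle|\gtrsim R^{-p}\|Q^\alpha\|_{L^2(B_{\delta R/8})}^2
 \simeq R^{-p}\|Q^\alpha\|_{L^2(B_R)}^2.\qedhere
\]
\end{proof}

The next lemma extracts $F_i$ and $T_i$. It needs no rate of convergence
for the density.

\begin{lemma}\label{lem:flux}
For each configuration, let $\rho\in H^1$ satisfy, uniformly,
\[
 |\rho|\lesssim\Sigma^{1+\alpha},\qquad
 \Bigl\|\rho-\sum_kz_kQ_k^{1+\alpha}\Bigr\|_{L^1}=o(1).
\]
Put $U=G*\rho$ and $a_l=c_l(\int Q^{1+\alpha})^2$ for $l=0,1$. Then
\[
 \langle\rho,\chi_i\nabla U\rangle=a_1F_i+o(R^{-p-1}),\qquad
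 \langle\rho,\ii\chi_iU\rangle=a_0T_i+o(R^{-p}).
\]
\end{lemma}
\begin{proof}
Exchanging $x$ and $x'$ gives
\begin{align*}
 \langle\rho,\chi_i\nabla U\rangle
 &=\frac12\iint(\chi_i(x)-\chi_i(x'))\nabla G(x-x')
 \re\bigl(\rho(x)\bar\rho(x')\bigr)\,dx\,dx',\\
 \langle\rho,\ii\chi_iU\rangle
 &=\frac12\iint(\chi_i(x)-\chi_i(x'))G(x-x')
 \im\bigl(\rho(x)\bar\rho(x')\bigr)\,dx\,dx'.
\end{align*}
To justify the first identity, restrict \eqref{eq:subord} to
$t>\epsilon$ and let $\epsilon\to0$. The left side converges because
$\rho\in H^1$. The right side converges because $|x|\,|\nabla G|\in L^1$.

Consider first the region $|x-x'|<R/16$. If $\chi_i(x)\ne\chi_i(x')$, both
points lie in $B_{5R/16}(y_i)\setminus B_{R/16}(y_i)$, where
$|\rho|\lesssim R^{-(1+\alpha)p}$. Since $|\nabla\chi_i|\lesssim R^{-1}$,
this region contributes $O(R^{n-1-2(1+\alpha)p})$ to the first integral
and $O(R^{n-2(1+\alpha)p})$ to the second. These are $o(R^{-p-1})$ and
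$o(R^{-p})$, because $n<p$.

In the remaining region, $|\nabla G|\lesssim R^{-p-1}$ and
$G\lesssim R^{-p}$. We may therefore replace $\rho$ by
$\sum_kz_kQ_k^{1+\alpha}\mathbf 1_{B_{\sqrt R}(y_k)}$, which differs from
it by $o(1)$ in $L^1$. For $x\in B_{\sqrt R}(y_k)$ and
$x'\in B_{\sqrt R}(y_l)$ we have
$\chi_i(x)-\chi_i(x')=\delta_{ik}-\delta_{il}$. If $k\ne l$, then
\eqref{eq:G} gives
\begin{align*}
 \nabla G(x-x')&=c_1(y_l-y_k)|y_l-y_k|^{-p-2}+o(R^{-p-1}),\\
 G(x-x')&=c_0|y_l-y_k|^{-p}+o(R^{-p}).
\end{align*}
Summation over $k$ and $l$ proves both formulas.
\end{proof}

\begin{lemma}\label{lem:coercive}
Let $\mathcal Z$ be a compact set of admissible vectors. There is
$\delta\in(0,1)$ such that
\[
 \sum_i\bigl(R^{p+1}|F_i(y,z)|+R^p|T_i(y,z)|\bigr)\ge\delta
\]
for all distinct centers, whenever $\max_i|z_i-\tilde z_i|\le\delta$ for
some $\tilde z\in\mathcal Z$.
\end{lemma}
\begin{proof}
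By scaling, take $R=1$. If the claim fails, there is a sequence along
which $z$ converges to a point of $\mathcal Z$ and all $F_i,T_i$ tend to
zero. After translating and passing to a subsequence, a fixed closest
pair stays bounded, and every center either converges or escapes to
infinity. The convergent centers, of which there are at least two, tend
to a balanced configuration. This contradicts admissibility.
\end{proof}

\section{The proof of Theorem~\ref{thm:stab}}\label{sec3}
The real derivative of $N$ at $a\in\mathbb C$ is the symmetric map
$N'(a)b=|a|^\alpha b+\alpha|a|^{\alpha-2}\re(\bar ab)a$, with $N'(0)=0$.
It is homogeneous of degree $\alpha$ in $a$ and smooth for $a\ne0$. Since
$H^s\subset L^{\alpha+2}$, H\"older's inequality shows that
$\E:H^s\to H^{-s}$ is $C^1$ and Lipschitz on bounded sets, and that on
such sets
\begin{equation}\label{eq:holder}
 \|N'(u)-N'(v)\|_{H^s\to H^{-s}}\lesssim\|u-v\|_{H^s}^{\min\{\alpha,1\}}.
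\end{equation}

The kernel of $L-N'(Q)$ is spanned by
$\ii Q,\partial_1Q,\dots,\partial_nQ$. On real parts this is the
nondegeneracy theorem of \cite{FL13,FLS16}. On imaginary parts the
operator is $L-Q^\alpha$. The compact operator
$Q^{\alpha/2}L^{-1}Q^{\alpha/2}$ has a positive integral kernel and fixes
the positive function $Q^{1+\alpha/2}$, so its eigenvalue $1$ is simple
by the Perron--Frobenius theorem.

Introduce the modes
\[
 Z_{i0}=\ii z_iQ_i,\qquad Z_{ij}=z_i\partial_jQ_i\quad(1\le j\le n).
\]
Let $\F$ be their span, and let $P$ be the $H^s$ orthogonal projection
onto $\F^\perp$. Their Gram matrix equals a fixed positive diagonal
matrix up to $o(1)$. We have $LZ_{ij}=N'(z_iQ_i)Z_{ij}$, and so
$|LZ_{ij}|\lesssim Q_i^{1+\alpha}$. As $Q^\alpha$ is bounded and
Lipschitz, iterating this equation shows that $Z_{ij},LZ_{ij}\in H^1$.

\begin{lemma}\label{lem:linear}
For large $R$, the operator $\mathcal L:=PL^{-1}(L-N'(\sigma))$ is
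invertible on $\F^\perp$, and $\|\mathcal L^{-1}\|\lesssim1$.
\end{lemma}
\begin{proof}
The operator is a compact perturbation of the identity, so it suffices
to bound it from below. Suppose that, along a sequence with $R\to\infty$,
there are $v\in\F^\perp$ with $\|v\|_{H^s}=1$ and $\mathcal Lv\to0$. Then
$Lv-N'(\sigma)v=L\phi+o(1)$ in $H^{-s}$, with $\phi\in\F$ bounded. Along
a subsequence, $\bar z_iv(\cdot+y_i)\rightharpoonup v_i$, and
\[
 (L-N'(Q))v_i=L\phi_i,\qquad\phi_i\in\ker(L-N'(Q)).
\]
Pairing with $\phi_i$ gives $\phi_i=0$. Thus $v_i$ belongs to the kernel
and is orthogonal to it, so $v_i=0$. Local compactness and the decay of
$Q$ now give $\int\Sigma^\alpha|v|^2\to0$. This contradicts
$1=\langle N'(\sigma)v,v\rangle+o(1)$.
\end{proof}

\begin{lemma}\label{lem:corr}
There is $\delta_0>0$ such that, for large $R$ and $v,v'\in\F^\perp$ of
norm at most $\delta_0$,
\begin{equation}\label{eq:inj}
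 \|v-v'\|_{H^s}\lesssim
 \|PL^{-1}(\E(\sigma+v)-\E(\sigma+v'))\|_{H^s}.
\end{equation}
Exactly one $w$ in this ball solves $PL^{-1}\E(\sigma+w)=0$, and
$\|w\|_{H^s}\lesssim A(R)$. If $z$ is a sign vector, then $w$ is real.
\end{lemma}
\begin{proof}
Set $\Psi(v)=v-\mathcal L^{-1}PL^{-1}\E(\sigma+v)$. By \eqref{eq:holder},
$\|\Psi'\|\le1/2$ on a ball of fixed radius $\delta_0$. This gives
\eqref{eq:inj}. By Lemma~\ref{lem:f}, $\|\Psi(0)\|_{H^s}\lesssim A(R)$, so
the contraction principle yields $w$. For a sign vector the equation is
invariant under complex conjugation, and uniqueness gives $w=\bar w$.
\end{proof}

Write $U:=\sigma+w$. There are real numbers $c_{ij}$ such that
\begin{equation}\label{eq:U}
 LU=N(U)+\sum_{i,j}c_{ij}LZ_{ij},\qquad |c|\simeq\Gamma(U)\lesssim A(R).
\end{equation}

\begin{lemma}\label{lem:point}
We have $\|w\|_{L^\infty}=o(1)$, $|U|\lesssim\Sigma$, and
$U,N(U)\in H^1$.
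\end{lemma}
\begin{proof}
We use $U=G*N(U)+\sum c_{ij}Z_{ij}$. By \eqref{eq:sub} we can choose
$\theta$ with $\alpha/(\alpha+2)<\theta<\min\{1,2s/n\}$. A bound for $U$
in $L^q$, $q\ge\alpha+2$, gives by Young's inequality a bound in
$L^{\tilde q}$, where $1/\tilde q=\max\{(1+\alpha)/q-\theta,0\}$. Each step
either reaches $L^\infty$ or lowers $1/q$ by at least
$\theta-\alpha/(\alpha+2)$. Hence $\|U\|_{L^\infty}\lesssim1$.

Next,
\[
 w=G*\bigl(N(U)-N(\sigma)+f\bigr)+\sum c_{ij}Z_{ij}.
\]
The expression in parentheses is bounded in $L^\infty$ and is $o(1)$ in
$L^2$. Since $G\in L^r$ for some $r\in(1,2]$, we obtain
$\|w\|_{L^\infty}=o(1)$.

Fix $C_0\ge1$ with $G*\Sigma\le C_0\Sigma$. Outside balls of a fixed large
radius about the centers, $|U|^\alpha\le1/(2C_0)$. Inside them,
$|U|^{1+\alpha}\lesssim\Sigma$. Consequently
\[
 |U|\le C\Sigma+(2C_0)^{-1}G*|U|.
\]
After $l$ iterations,
$|U|\le2C\Sigma+(2C_0)^{-l}\|U\|_{L^\infty}$. Letting $l\to\infty$ gives
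$|U|\le2C\Sigma$.

Finally, $N$ is locally Lipschitz and $N(0)=0$, so it preserves
$H^t\cap L^\infty$ for $t\le1$. Thus $U\in H^t$ implies
$U\in H^{\min\{t+2s,1\}}$, and finitely many steps complete the proof.
\end{proof}

\begin{lemma}\label{lem:force}
For every configuration with $R$ large,
\begin{equation}\label{eq:force-lower}
 \sum_i\bigl(R^{p+1}|F_i|+R^p|T_i|\bigr)\lesssim R^{p+1}\Gamma(U)+o(1).
\end{equation}
If $z$ is a sign vector, then also
\begin{equation}\label{eq:force-upper}
 \Gamma(U)\lesssim\sum_i|F_i|+o(R^{-p-1}).
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho=LU$. By \eqref{eq:U} and Lemma~\ref{lem:point}, $\rho\in H^1$ and
$|\rho|\lesssim\Sigma^{1+\alpha}$. Moreover,
\[
 |N(U)-N(\sigma)|\lesssim\Sigma^\alpha|w|
 \lesssim\|w\|_{L^\infty}^{\min\{\alpha,1\}}\Sigma,
\]
because $|w|\lesssim\Sigma\lesssim1$. Together with Lemma~\ref{lem:f} and
$|c|=o(1)$, this verifies the hypotheses of Lemma~\ref{lem:flux}.

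Pair \eqref{eq:U} with $Y_{i0}=\ii\chi_iU$ and with
$Y_{ij}=\chi_i\partial_jU$. For the nonlinear term we have
$\langle N(U),Y_{i0}\rangle=0$ and, for $j\ge1$,
\[
 \langle N(U),Y_{ij}\rangle
 =-\frac1{\alpha+2}\int|U|^{\alpha+2}\partial_j\chi_i
 =O(R^{n-1-(2+\alpha)p})=o(R^{-p-1}).
\]
For the modes we have
\[
 \langle LZ_{kl},Y_{ij}\rangle=\langle Z_{kl},Z_{ij}\rangle_{H^s}+o(1).
\]
Indeed, $\ii\chi_i\sigma-Z_{i0}$, $\chi_i\partial_j\sigma-Z_{ij}$, and $w$
are $o(1)$ in $L^2$, and the derivative on $w$ can be moved to
$\chi_iLZ_{kl}$, which is bounded in $H^1$. Lemma~\ref{lem:flux} now gives
\begin{align*}
 \|Z_{ij}\|_{H^s}^2c_{ij}&=a_1(F_i)_j+o(R^{-p-1})+o(|c|)\qquad(j\ge1),\\
 \|Z_{i0}\|_{H^s}^2c_{i0}&=a_0T_i+o(R^{-p})+o(|c|).
\end{align*}
This proves \eqref{eq:force-lower}. For a sign vector, $U$ is real, so all
$c_{i0}$ vanish. The first line then gives \eqref{eq:force-upper}.
\end{proof}

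\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Take $\delta$ from Lemma~\ref{lem:coercive}. Minimize
$\|u-\sigma_{y,z}\|_{H^s}$ over the compact set where
$|y_i-\tilde y_i|\le\delta$ and $|z_i-\tilde z_i|\le\delta$ for all $i$.
On its boundary,
\[
 \|\sigma_{y,z}-\sigma_{\tilde y,\tilde z}\|_{H^s}^2
 =\sum_i\|z_iQ(\cdot-y_i)-\tilde z_iQ(\cdot-\tilde y_i)\|_{H^s}^2+o(1)
\]
is bounded below by a positive constant. For small $\varepsilon_0$ and
large $R_0$, the minimum is therefore interior. Hence $v=u-\sigma$ lies in
$\F^\perp$, and $\|v\|_{H^s}\le\varepsilon_0\le\delta_0$. If $u$ and
$\tilde z$ are real, we minimize over $y$ only. Then $v$ is real, and its
orthogonality to the $Z_{i0}$ is automatic.

Inequality \eqref{eq:inj} with $v'=w$ gives
$\|u-U\|_{H^s}\lesssim\Gamma(u)$. Since $\E$ is Lipschitz on bounded sets,
$\Gamma(U)\lesssim\Gamma(u)$. By Lemma~\ref{lem:coercive} and
\eqref{eq:force-lower},
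\[
 R^{-p-1}\lesssim\Gamma(U)\lesssim\Gamma(u).
\]
Note that $\Gamma(u)\lesssim\varepsilon_0+A(R)$ is small. Near zero, $\Phi$
is increasing, $\Phi(2t)\lesssim\Phi(t)$, and $t\le\Phi(t)$. Using
\eqref{eq:A}, we conclude that
\[
 \|u-\sigma\|_{H^s}\lesssim\Gamma(u)+A(R)\lesssim\Phi(\Gamma(u)).\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{thm:sharp}}\label{sec4}
Let $z$ be a sign vector, let $I\subset\{1,\dots,m\}$ with $|I|\ge2$, and
let $\xi=(\xi_i)_{i\in I}$ have minimum separation $1$. Set
\[
 y_i^R=R\xi_i\quad(i\in I),\qquad y_i^R=iR^2e_1\quad(i\notin I).
\]
For large $R$ we have $R(y^R)=R$. Let $u_R$ be the real function $U$
associated with $(y^R,z)$. Then
$\|u_R-\sigma_{y^R,z}\|_{H^s}\lesssim A(R)\to0$. The quantity
$R^{p+1}F_i(y^R,z)$ tends to $F_i(\xi,z_I)$ for $i\in I$, and to zero
otherwise. By Lemma~\ref{lem:force},
\begin{equation}\label{eq:res}
 \begin{aligned}
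 \Gamma(u_R)&=o(R^{-p-1})&&\text{if $(\xi,z_I)$ is balanced},\\
 \Gamma(u_R)&\simeq R^{-p-1}&&\text{otherwise}.
 \end{aligned}
\end{equation}

\begin{lemma}\label{lem:dist}
If $V_i(\xi,z_I)\ne0$ for some $i\in I$, then $d_m(u_R)\simeq A(R)$.
\end{lemma}
\begin{proof}
Only the lower bound needs proof, and we may argue along a subsequence of
any sequence $R\to\infty$. Choose $\sigma'=\sigma_{y',z'}$ with
$\|u_R-\sigma'\|_{H^s}\le d_m(u_R)+R^{-p-1}$. Then
$\sigma'-\sigma_{y^R,z}\to0$ in $L^2$.

Each $y_k^R$ has some $y_l'$ at bounded distance. Otherwise
$\sigma'(\cdot+y_k^R)$ would tend locally to $0$, whereas it tends to
$z_kQ$. There are $m$ points of each kind, so after a permutation
$y_k'-y_k^R$ is bounded for every $k$. If $(h,\omega)$ is a limit point of
$(y_k'-y_k^R,z_k')$, then $\omega Q(\cdot-h)=z_kQ$. Thus $h=0$ and
$\omega=z_k$.

It follows that $R(y')=R+o(1)$ and $R^pV_i(y',z')\to V_i(\xi,z_I)\ne0$.
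Lemma~\ref{lem:lower} gives
\[
 A(R)\lesssim\Gamma(\sigma')\lesssim\Gamma(u_R)+\|u_R-\sigma'\|_{H^s}
 \lesssim R^{-p-1}+d_m(u_R).
\]
Since $R^{-p-1}=o(A(R))$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (i), take $|I|=2$. This configuration is not balanced and has
$V_i=\pm1$, so \eqref{eq:res}, Lemma~\ref{lem:dist}, and \eqref{eq:A}
apply. For (ii) and (iii), take $\xi$ to be the given balanced
configuration, rescaled. In case (iii),
\[
 \Phi(\Gamma(u_R))=o\bigl(\Phi(R^{-p-1})\bigr)=o(d_m(u_R)).
\]
Finally, centers within distance $1$ of $y^R$ have separation at most
$R+2$. So (ii) contradicts the second estimate in \eqref{eq:stab}.
\end{proof}

\section{The proof of Theorem~\ref{thm:adm}}\label{sec5}
The following proof combines Wick's rule with the positivity property of
tridiagonal semigroups found by Karlin and McGregor \cite{KM59}.

\begin{lemma}\label{lem:pf}
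Let $q>0$, let $m$ be even, and let $y_1<\dots<y_m$. If $K$ is the
skew-symmetric matrix with $K_{ik}=(y_k-y_i)^{-q}$ for $i<k$, then
\[
 \Pf K\ge K_{12}K_{34}\cdots K_{m-1,m}>0.
\]
\end{lemma}
\begin{proof}
The function $r^{-q}$ is the Laplace transform of a positive measure. It
is thus a pointwise limit of sums
$\phi(r)=\sum_{l=1}^d\beta_le^{-\tau_lr}$, with $\beta_l>0$ and distinct
$\tau_l$. It suffices to prove the first inequality for
$K_{ik}=\phi(y_k-y_i)$, $i<k$, and by homogeneity we may assume
$\sum\beta_l=1$. In the basis of orthonormal polynomials for
$\sum\beta_l\delta_{-\tau_l}$, multiplication by the variable is a
symmetric tridiagonal matrix $J$ with positive entries next to the
diagonal. It satisfies $\phi(r)=e_1\cdot e^{rJ}e_1$.

Give the exterior algebra of $\R^d$ the orthonormal basis
$e_{l_1}\wedge\dots\wedge e_{l_j}$, $l_1<\dots<l_j$, and call its unit
$\Omega$. Let $a^*(v)=v\wedge\cdot$, let $a(v)$ be its adjoint, and let $H$
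be the derivation extending $J$. Since $J$ is tridiagonal, applying $H$
never requires reordering the factors of a basis element. Its
off-diagonal entries are therefore nonnegative, and all entries of
$e^{rH}$ are nonnegative for $r\ge0$. The matrix
$\psi=a(e_1)+a^*(e_1)$ also has nonnegative entries. Put
\[
 \psi_i=e^{y_iH}\psi e^{-y_iH}=a(e^{-y_iJ}e_1)+a^*(e^{y_iJ}e_1).
\]
For $i<k$, the anticommutator of $a(e^{-y_iJ}e_1)$ with $\psi_k$ is
$K_{ik}$. Also $a(v)\Omega=0$ and $H\Omega=0$. Moving the annihilating
part of $\psi_1$ to the right in $\Omega\cdot\psi_1\cdots\psi_m\Omega$
reproduces the expansion of a Pfaffian along its first row. By induction,
\[
 \Pf K=\Omega\cdot\psi_1\cdots\psi_m\Omega
 =\Omega\cdot\psi e^{(y_2-y_1)H}\psi\cdots
 e^{(y_m-y_{m-1})H}\psi\,\Omega.
\]
Every matrix in the last product has nonnegative entries. Keeping only
the terms that pass through $\Omega$ after every second factor $\psi$
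gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
The list of cases is closed under passing to subfamilies. So it is enough
to rule out a balanced configuration $(y,z)$ with $m$ points.

\emph{Case (a).} We treat collinear points in any dimension. Order them
along the line, and define $K$ as in Lemma~\ref{lem:pf} with $q=p+1$, for
either parity of $m$. The equations $F_i=0$ say that $Kz=0$. For even $m$
this is impossible, since $\det K=(\Pf K)^2>0$. For odd $m$, let $K^{(i)}$
be $K$ without its $i$th row and column. Every $\Pf K^{(i)}$ is positive.
Hence $K$ has rank $m-1$, and its kernel is spanned by
$((-1)^i\Pf K^{(i)})_i$. The signs $z_i$ must therefore alternate. But
then
\[
 |(Kz)_1|=K_{12}-K_{13}+K_{14}-\cdots>0,
\]
because the terms strictly decrease.

\emph{Case (b).} Order the points, and rescale so that the smallest gap
is $y_{l+1}-y_l=1$. Summing $F_i+\ii T_i$ over $i\le l$ gives
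\begin{equation}\label{eq:cut}
 \sum_{i\le l<k}\left(\frac{\re(z_i\bar z_k)}{(y_k-y_i)^{p+1}}
 +\ii\,\frac{\im(z_i\bar z_k)}{(y_k-y_i)^p}\right)=0.
\end{equation}
The term $(l,l+1)$ has modulus $1$. For $j\ge2$ there are at most $j$
terms with $k-i=j$, each of modulus at most $j^{-p}$. Since
$p-1=2s\ge7/4$, we reach the contradiction
\[
 1\le\sum_{j\ge2}j^{-7/4}\le2^{-7/4}+\int_{5/2}^\infty t^{-7/4}\,dt<1.
\]

\emph{Case (c).} For two or three collinear points, \eqref{eq:cut} has one
term of modulus $1$ and at most one other, of modulus at most $2^{-p}$.
For three noncollinear points, $F_i=0$ forces $\re(z_i\bar z_k)=0$ for all
$i\ne k$. Three unit vectors in a plane cannot be mutually orthogonal.

For four signs we follow Dziobek's method \cite{Dz00}. By case (a), the
points are not collinear. Put $\omega_{ik}=z_iz_k|y_i-y_k|^{-p-2}$ for
$i\ne k$, and $\omega_{ii}=-\sum_{k\ne i}\omega_{ik}$. Each row of this
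symmetric matrix is a nonzero affine dependence among the points, and the
space of such dependences has dimension at most one. Since
$\omega_{12}\omega_{13}\omega_{23}>0$, we get $\omega_{ik}=\mu_i\mu_k$,
where $\sum\mu_i=0$ and $\sum\mu_iy_i=0$. Let
$\kappa_i=|\mu_i|^{2/(p+2)}$, so that
$|y_i-y_k|^2=1/(\kappa_i\kappa_k)$ for $i\ne k$. The number
$b=\sum_k\mu_k|y_i-y_k|^2$ does not depend on $i$. With
$a=\sum_k\mu_k/\kappa_k$, this reads
\[
 \sgn(\mu_i)\,\kappa_i^{p/2}=a-b\kappa_i.
\]
Both signs occur, so $b\ne0$. Replacing $\mu$ by $-\mu$ if necessary,
assume $b>0$. Then the positive $\mu_i$ are all equal, and each negative
one has larger modulus. Hence $\mu$ is proportional to $(1,1,1,-3)$, up to
order. The configuration is an equilateral triangle with the opposite
sign at its center. For circumradius $1$, its energy is
$W=3(3^{-p/2}-1)\ne0$, a contradiction.

\emph{Case (d).} After a common rotation, $z_i=e^{\ii\theta_i}$ with
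$0<\theta_i<\pi$. If $\theta_i$ is the largest angle, all terms of $T_i$
are nonnegative. So $T_i=0$ forces all phases to coincide, and then $W>0$.
\end{proof}

\section{The proof of Theorem~\ref{thm:fail}}\label{sec6}
We begin with a small example. Put positive signs at the vertices of a
cube inscribed in the unit sphere of $\R^3$, and a negative sign at the
center. By symmetry and Euler's identity, this configuration is balanced
exactly when $W=0$, that is, when
\[
 3(4/3)^{-p/2}+3(8/3)^{-p/2}+2^{-p}=2.
\]
The left side is larger than $2$ at $p=4$ and smaller at $p=5$. At the
center, $V_i=-8$. So nine profiles already give a counterexample for one
value of $s$ when $n=3$, and for one when $n=4$.

For the general statement we work in $\R^2=\mathbb C$ and treat $p$ as a
free parameter. Fix positive integers $M_1,M_2$, put $M=M_1+M_2$, and
define $p_0$ by
\[
 M_2=(2^{p_0+1}-4)M_1.
\]
The numbers $p_0$ obtained in this way are dense in $(1,\infty)$.

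\begin{proposition}\label{prop:rings}
Every neighborhood of $p_0$ contains an exponent $p$ for which there is a
balanced planar configuration with $z_i=\pm1$ for all $i$ and $V_i\ne0$
for some $i$.
\end{proposition}
\begin{proof}
Let $\zeta$ be the Riemann zeta function, and define
\[
 b_\nu(p)=\begin{cases}(4-2^{p+1})\zeta(p),&1\le\nu\le M_1,\\
 \zeta(p),&M_1<\nu\le M,\end{cases}
 \qquad S_\nu=b_1+\dots+b_\nu.
\]
At $p_0$ we have $S_M=0$ and $S_\nu<0$ for $\nu<M$. Fix a small compact
interval $\mathcal P\subset(1,\infty)$ centered at $p_0$ on which these
strict inequalities persist. The function $S_M$ has opposite signs at the
endpoints of $\mathcal P$. All estimates below are uniform for
$p\in\mathcal P$.

\emph{Step 1: rings.} Let $k$ be a large integer and $\lambda=k/(2\pi)$.
For $h\in\R$, $\eta\in\{0,\frac12\}$, and $\epsilon=\pm1$, the ring
$(h,\eta,\epsilon)$ consists of the $k$ points
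$\exp((h+\ii(j+\eta))/\lambda)$, $j\in\mathbb Z/k\mathbb Z$, each with
sign $\epsilon$. We divide all energies by $k\lambda^p$. Then the energy
of one ring, and the mutual energy of two rings, are
\[
 e^{-ph/\lambda}\zeta_\lambda,\qquad
 \epsilon\epsilon'e^{-p(h+h')/(2\lambda)}g_\lambda^{|\eta-\eta'|}(h-h'),
\]
where
\begin{align*}
 \zeta_\lambda&=\frac12\sum_{j=1}^{k-1}
 \Bigl(2\lambda\sin\frac j{2\lambda}\Bigr)^{-p},\\
 g_\lambda^\eta(h)&=(2\lambda)^{-p}\sum_{j\bmod k}
 \Bigl(\sinh^2\frac h{2\lambda}+\sin^2\frac{j+\eta}{2\lambda}\Bigr)^{-p/2}.
\end{align*}
Choose representatives with $|j+\eta|\le k/2$. Then
$2\lambda|\sin\frac{j+\eta}{2\lambda}|\ge\frac2\pi|j+\eta|$, and
$2\lambda|\sinh\frac h{2\lambda}|\ge|h|$. By dominated convergence,
$\zeta_\lambda\to\zeta(p)$ and
\[
 g_\lambda^\eta(h)\longrightarrow
 g^\eta(h):=\sum_{j\in\mathbb Z}(h^2+(j+\eta)^2)^{-p/2}
\]
locally in $C^2$, away from $h=0$ if $\eta=0$. The same inequalities give
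\begin{equation}\label{eq:tail}
 |\partial_h^lg_\lambda^\eta(h)|\lesssim|h|^{1-p}
 \qquad(1\le|h|\le2\lambda,\ l=0,1,2).
\end{equation}

We need two properties of the limits. First, $g^{1/2}$ has its maximum at
$0$, where its second derivative is negative, and
\[
 2\zeta(p)-g^{1/2}(0)=(4-2^{p+1})\zeta(p).
\]
Second, $g^0$ and $g^0-g^{1/2}$ are positive and strictly decreasing on
$(0,\infty)$. For the difference, note that it is a positive multiple of
\[
 \int_0^\infty e^{-\tau h^2}\tau^{p/2-1}
 \sum_{j\in\mathbb Z}\bigl(e^{-\tau j^2}-e^{-\tau(j+1/2)^2}\bigr)\,d\tau.
\]
By Poisson summation, the inner sum equals
$2\sqrt{\pi/\tau}\sum_{l\text{ odd}}e^{-\pi^2l^2/\tau}>0$.

\emph{Step 2: blocks.} For $1\le\nu\le M$, block $\nu$ contains the ring
$(h_\nu,0,(-1)^\nu)$. If $\nu\le M_1$, it also contains the ring
$(h_\nu+t_\nu,\frac12,-(-1)^\nu)$. The parameters range over the compact
sets
\[
 \mathcal D_k=\{h:\ h_M=0,\ h_1\ge-\lambda,\ h_{\nu+1}-h_\nu\ge D\},
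 \qquad t\in[-t_0,t_0]^{M_1}.
\]
Let $E(h,t)$ be the normalized total energy. By Step 1, for $t_0\le1$ and
$D\ge4$, its first and second derivatives in $t$ agree with those of
\[
 -\sum_{\nu\le M_1}e^{-ph_\nu/\lambda}g^{1/2}(t_\nu)
\]
up to $O(D^{1-p})+o(1)$ as $k\to\infty$. The weights lie in $[1,e^p]$. Fix
$t_0$ small and then $D$ large. For all large $k$, the Hessian of $E$ in
$t$ is positive definite, and $\pm\partial_{t_\nu}E>0$ when
$t_\nu=\pm t_0$. Thus $E(h,\cdot)$ has a unique minimizer $t(h)$. It is
interior and depends smoothly on $h$. The value
\[
 \mathcal M_k(p):=\max_{h\in\mathcal D_k}\min_tE(h,t)
\]
is continuous in $p$.

\emph{Step 3: the maximum is interior.} Let $k\to\infty$ and $p_k\to p$
along any sequence, and let $h=h^k$ be maximizers. We claim that
\begin{equation}\label{eq:claim}
 \mathcal M_k(p_k)\to S_M(p),\qquad h_{\nu+1}-h_\nu\to\infty,\qquad
 h_1/\lambda\to0.
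\end{equation}
Testing with all gaps equal to $\sqrt\lambda$ and using Step 1 gives
$\liminf\mathcal M_k(p_k)\ge S_M(p)$.

For the converse, use $\mathcal M_k(p_k)\le E(h,0)$. Pass to a subsequence
along which $h_\nu/\lambda\to\tau_\nu$ and
$h_{\nu'}-h_\nu\to d_{\nu\nu'}\in[D,\infty]$ for $\nu<\nu'$. Then
$\tau_1\le\dots\le\tau_M=0$, and $\tau_\nu=\tau_{\nu'}$ if $d_{\nu\nu'}$
is finite. By Step 1,
\begin{equation}\label{eq:limit}
 E(h,0)\longrightarrow\sum_\nu e^{-p\tau_\nu}b_\nu
 +\sum_{\nu<M}e^{-p\tau_\nu}\sum_{\nu'>\nu}(-1)^{\nu'-\nu}\gamma_{\nu\nu'},
\end{equation}
where $\gamma_{\nu\nu'}=0$ if $d_{\nu\nu'}=\infty$, and otherwise
\[
 \gamma_{\nu\nu'}=\begin{cases}
 2(g^0-g^{1/2})(d_{\nu\nu'}),&\nu<\nu'\le M_1,\\
 (g^0-g^{1/2})(d_{\nu\nu'}),&\nu\le M_1<\nu',\\
 g^0(d_{\nu\nu'}),&M_1<\nu<\nu'.
 \end{cases}
\]
For fixed $\nu$, these numbers are nonnegative and decrease in $\nu'$,
strictly as long as they are positive. Each alternating sum in
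\eqref{eq:limit} is therefore nonpositive, and vanishes only if
$d_{\nu,\nu+1}=\infty$. Summation by parts gives
\[
 \sum_\nu e^{-p\tau_\nu}b_\nu
 =S_M+\sum_{\nu<M}S_\nu\bigl(e^{-p\tau_\nu}-e^{-p\tau_{\nu+1}}\bigr)\le S_M,
\]
with equality only if every $\tau_\nu$ is zero. Comparison with the lower
bound forces equality throughout. This proves \eqref{eq:claim}.

\emph{Step 4: conclusion.} By \eqref{eq:claim}, for large $k$ every
maximizer is interior, whatever $p\in\mathcal P$, and $\mathcal M_k$ has
opposite signs at the endpoints of $\mathcal P$. Choose $p_k$ with
$\mathcal M_k(p_k)=0$, and a maximizer $h$. Then $(h,t(h))$ is a critical
point of $E$ with value zero. In other words, $W=0$, and $W$ is stationary
in the radius of every ring except possibly the outermost. Euler's
identity for the homogeneous function $W$ gives stationarity in that
radius too.

The configuration is invariant under rotation by $2\pi/k$, and under
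reflection in the line through the origin and any of its points. Thus
each $F_i$ is radial, and its radial component is constant on each ring.
Stationarity gives $F_i=0$, while $T_i=0$ because the phases are real.
Finally, at a point of the outermost ring, \eqref{eq:tail} and
\eqref{eq:claim} give
\[
 \lambda^{-p_k}V_i=2\zeta(p_k)+o(1),
\]
which is nonzero for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
A balanced planar configuration remains balanced in $\R^n$ for $n\ge2$.
By Proposition~\ref{prop:rings}, the corresponding exponents $p=n+2s$ are
dense in $(n,n+2)$. Extend the signs arbitrarily to any larger number $m$
of profiles, and apply Theorem~\ref{thm:sharp}(iii).
\end{proof}

\end{document}
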